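\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\FDP}{\mathit{FDP}}
\newcommand{\gFDR}{\mathit{gFDR}}

\begin{document}
\begin{center}
{\large\bf Group SLOPE beyond orthogonality -- false discovery rate control\\ for independent groups of predictors}
\vspace{0.2in}

Key words: Group selection, SLOPE, False Discovery Rate, Gaussian design, Square-root estimator
\end{center}
\begin{center}
Claude\\
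Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Group SLOPE (gSLOPE, \cite{gS}) is a convex method for selecting groups of regressors. Its group false discovery rate (gFDR) is at most $qm_0/m$, where $m_0$ of the $m$ groups are irrelevant, if distinct groups are exactly orthogonal. We replace orthogonality by independence in a Gaussian design with $n$ rows. For the scaled version of gSLOPE, which estimates the noise level from its own residual, the original tuning sequence gives $\gFDR\le qm_0/m+Cn^{-1/9}$ for unit weights and bounded group sizes. There is no condition on the number of groups, the sparsity or the signal strength. We also give a bound for arbitrary weights and sizes, and show that the remainder cannot be dropped. For gSLOPE with known noise level and $k$ relevant groups, we prove asymptotic control when $k\log^2m=o(n)$, and show that this is sharp for polynomial sparsity. The proofs rest on an exact finite-sample formula, which expresses the law of the selected set through orthogonal problems.
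\end{abstract}

\section{Introduction}

We study the linear model
\begin{equation}\label{model}
y=X\beta+z,\qquad z\sim\mathcal N(0,\sigma^2\mathbf I_n),\quad\sigma>0,
\end{equation}
in which the $p$ columns of $X$ are split into $m$ groups and the task is to find the groups carrying nonzero coefficients. For single variables, SLOPE \cite{SLOPE} does this by penalizing least squares with the norm $J_\lambda(x)=\sum_r\lambda_r|x|_{(r)}$, where $|x|_{(1)}\ge|x|_{(2)}\ge\dots$ and the $\lambda_r$ are the Benjamini--Hochberg thresholds \cite{BH}. Brzyski, Su and Bogdan \cite{gS} applied this norm to group effects. Their main theorem gives $\gFDR\le qm_0/m$ for every $\beta$, provided that distinct groups are orthogonal. This requires the ranks of the groups to sum to at most $n$. For independent Gaussian groups they offer a heuristic correction of $\lambda$ and simulations, as does the journal version \cite{gS2}. The recent stepdown variants \cite{step} also have guarantees under orthogonality and heuristics otherwise.

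The closest result for Gaussian designs that we know is due to Kos and Bogdan \cite{KB}, who build on the minimax analysis in \cite{SC}. They consider single variables and inflate $\lambda$ by a fixed factor $1+\delta$. They prove that the FDR tends to zero and the power to one if $k^2\log m=o(n)$, $k=o(m)$ and all $k$ nonzero coefficients exceed $2\sigma(1+\delta)\sqrt{2\log m}$. They conjecture that the last condition is not needed for FDR control, and ask whether the fixed inflation can be avoided. Asymptotic control for fixed $p$ is proved in \cite{HWB}. When $n$, $p$ and $k$ are proportional, the limiting behavior of SLOPE is described in \cite{AMP,HL}.

In this article we prove gFDR control for independent Gaussian groups with the uncorrected sequence of \cite{gS}. If $\sigma$ is estimated from the residual, then control holds up to a vanishing remainder, uniformly over all $\beta$ and all $m$ (Theorem \ref{main}). The same statement without a remainder is false (Proposition \ref{counter}). If the true $\sigma$ is used instead, then the shrinkage of the relevant coefficients acts as extra noise, and control breaks down at $k\asymp n/\log^2m$ (Theorem \ref{known}). Below this threshold neither inflation nor a signal strength condition is needed. The range $k\log^2m=o(n)$ contains that of \cite{KB} whenever $n\ge\log^3m$.

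Our tool is an exact formula for the law of the selected set (Theorem \ref{law}). It is a computation of Kac--Rice type. Such computations were applied to convex empirical risk minimization, on the exponential scale, in \cite{AMS}, and the parametrization by an estimate and its subgradient appears in \cite{Zhou}. The formula leads to the auxiliary problem of the Gaussian min-max theorem \cite{TOH}, but it is an identity valid for all events. We combine it with the leave-one-out argument of \cite{SLOPE,gS} and the martingale of \cite{STS}.

\section{Group SLOPE for independent groups}
\subsection{Formulation of the optimization problem}

Throughout, the entries of $X$ are i.i.d.\ $\mathcal N(0,1/n)$ and independent of $z$. The groups have sizes $l_1,\dots,l_m$, and $l:=\max_jl_j$. We write $b_j$ for the part of a vector $b$ in group $j$, and $\|\cdot\|$ for the Euclidean norm. Put $H_0:=\{j:\beta_j=0\}$, $m_0:=|H_0|$ and $k:=m-m_0$. For positive weights $w_j$ let $J(b):=J_\lambda(w_1\|b_1\|,\dots,w_m\|b_m\|)$. We consider gSLOPE and scaled gSLOPE, defined respectively by
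\begin{align}
&\operatorname*{arg\,min}_b\Big\{\tfrac12\|y-Xb\|^2+\sigma J(b)\Big\},\label{gs}\\
&\operatorname*{arg\,min}_b\Big\{\sqrt n\,\|y-Xb\|+J(b)\Big\}.\label{sgs}
\end{align}
A solution $\hat b$ of \eqref{sgs} with nonzero residual solves \eqref{gs} with $\sigma$ replaced by $\|y-X\hat b\|/\sqrt n$. This device comes from \cite{BCW,SZ}, and for SLOPE its estimation error was studied in \cite{SvdG,Der}. For either problem let $\hat S:=\{j:\hat b_j\ne0\}$ and
\[
\FDP:=\frac{|\hat S\cap H_0|}{\max\{|\hat S|,1\}},\qquad \gFDR:=\E(\FDP).
\]
We fix $q\in(0,1)$ and assume that the nonincreasing sequence $\lambda$ satisfies
\begin{equation}\label{lam}
\P(\chi_{l_j}>w_j\lambda_r)\le qr/m\qquad\text{for all } j,r.
\end{equation}
The smallest such sequence is the sequence $\lambda^{max}$ of \cite{gS}. Put $\Lambda:=\lambda_1\max_jw_j$. For $\lambda^{max}$ with unit weights, $\Lambda\le\sqrt l+\sqrt{2\log(m/q)}$. Constants $c,C$ depend only on $q$ unless stated otherwise.

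\begin{remark}
Problem \eqref{gs} is the version of gSLOPE that \cite{gS} analyzes for Gaussian designs. By whitening, our results allow any known covariance within groups, with the penalty placed on $(\E\|X_jb_j\|^2)^{1/2}$, where $X_j$ is the submatrix of group $j$. We do not treat the penalty on the sample effects $\|X_jb_j\|$.
\end{remark}

In all proofs we multiply $X$ by $\sqrt n$ and divide $\beta$ and $b$ by $\sqrt n$, so that $X$ has $\mathcal N(0,1)$ entries. For $y\neq0$ the optimality conditions then read
\begin{equation}\label{kkt}
y-Xb=\rho u,\qquad \kappa X\T u\in\partial J(b),\qquad\|u\|=1,\qquad(\rho,\kappa)\in\Gamma_1,
\end{equation}
where, for $s>0$,
\[
\Gamma_s:=\begin{cases}\{(\kappa s\sigma\sqrt n,\kappa):\kappa>0\}&\text{for \eqref{gs}},\\
\{(0,\kappa):0<\kappa\le1\}\cup\{(\rho,1):\rho>0\}&\text{for \eqref{sgs}}.\end{cases}
\]
Both coordinates are nondecreasing along these curves. We write $\hat\kappa$ for the value of $\kappa$ at the solution. Note that $\hat\kappa\le1$ for \eqref{sgs}.

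\subsection{Reduction to the orthogonal situation}\label{sec:law}

Let $Z\sim\mathcal N(0,\mathbf I_p)$. For $s>0$ and $(\rho,\kappa)\in\Gamma_s$, consider gSLOPE in an orthogonal problem with signal $s\beta$ and sequence $\lambda/\kappa$:
\begin{gather*}
v:=s\beta+Z,\qquad b:=\prox_{J/\kappa}(v),\qquad S:=\{j:b_j\ne0\},\qquad R:=|S|,\\
T:=v-b,\qquad\eta:=s\beta-b=T-Z,\qquad a:=s\sigma,\qquad\Psi:=a^2+\|\eta\|^2,\qquad\zeta:=\frac{\rho-T\cdot\eta}a-a.
\end{gather*}
The Jacobian $D:=\partial b/\partial v$ exists almost everywhere. It is symmetric, with eigenvalues in $[0,1]$. Fix an orthonormal eigenbasis and keep each of its vectors independently, with probability equal to its eigenvalue. Let $U$ be the span of the kept vectors, $|U|$ its dimension, $x_U$ the projection of $x$ on $U$, and $\E_U$ the average over $U$. Put
\[
N_U:=\Psi-\|\eta_U\|^2,\qquad M_U:=N_U\|T_U\|^2+(T_U\cdot\eta_U)^2.
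\]
Expanding in the eigenbasis gives
\[
N:=\E_UN_U=a^2+\eta\cdot(\mathbf I-D)\eta,\qquad M:=\E_UM_U=N\,(T\cdot DT)+(T\cdot D\eta)^2.
\]
Let $\pi_j(\rho):=e^{-\rho}\rho^j/j!$, with $\pi_j(\rho):=0$ if $j<0$ or $\rho<0$. On the set $\{s>0,\ (\rho,\kappa)\in\Gamma_s\}$ define a measure $\nu$ and a function $\Pi$ by
\begin{align*}
d\nu&:=\frac2a\Big(N\,d\rho+M\,\frac{d\kappa}\kappa\Big)\frac{ds}s,\\
\Pi\,d\nu&:=\frac2a\,\E_U\Big(N_U\pi_{n-1-|U|}(\rho)\,d\rho+M_U\pi_{n-|U|}(\rho)\,\frac{d\kappa}\kappa\Big)\frac{ds}s,
\end{align*}
where $d\rho$ and $d\kappa$ are taken along $\Gamma_s$. Thus $\Pi$ is a weighted average of Poisson probabilities. We write $\phi$ for the standard normal density in any dimension.

\begin{theorem}[exact law]\label{law}
Let $n\ge2$. Each of the problems \eqref{gs} and \eqref{sgs} has almost surely a unique solution. For all measurable $F,\gamma\ge0$ with $\E\gamma(\chi^2_{n+1})=1$,
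\begin{equation}\label{exact}
\E F(\hat S,\hat\kappa)=\E\int F(S,\kappa)\,\gamma(\Psi)\,\phi(\zeta)\,\Pi\,d\nu.
\end{equation}
Moreover, for almost every $Z$ and all measurable $g\ge0$,
\begin{equation}\label{push}
\int g(\Psi,\zeta)\,d\nu\le\iint g(x,x')\,dx\,dx'.
\end{equation}
\end{theorem}

The proof is in Appendix \ref{app:law}. From now on we take $\gamma(x):=c_n(1-|x-n|/\sqrt n)_+$. The normalizing constants $c_n$ are bounded. We will use the standard Poisson estimates
\begin{equation}\label{pois}
\pi_j\le j^{-1/2},\qquad|\pi_j'|=|\pi_{j-1}-\pi_j|\le C/j\qquad(j\ge1).
\end{equation}
Since $|U|\le lR$ by Lemma \ref{prox}, we obtain
\begin{equation}\label{dom}
\int\gamma(\Psi)\phi(\zeta)\,d\nu\le C\sqrt n,\qquad\Pi\le1,\qquad\Pi\le C/\sqrt n\ \text{ if } lR\le n/4.
\end{equation}

\subsection{Control of gFDR when the noise level is estimated}

\begin{theorem}[gFDR control for independent groups]\label{main}
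Consider scaled gSLOPE \eqref{sgs}, with arbitrary $n$, $m$, $\beta$ and $\sigma$.
\begin{itemize}
\item[(i)] For any group sizes and weights, and any $\lambda$ satisfying \eqref{lam},
\[
\gFDR\le q\,\frac{m_0}m+C\bigg\{\Big(\frac{\Lambda^2}n\Big)^{1/6}+\Big(\frac{l\log(en)}n\Big)^{1/2}\bigg\}.
\]
\item[(ii)] For unit weights and $\lambda=\lambda^{max}$, with $C$ depending only on $q$ and $l$,
\[
\gFDR\le q\,\frac{m_0}m+Cn^{-1/9}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
For later use we treat both estimators. Take $\kappa_+\in[1,2]$ such that
\[
q_+:=q\exp\{(\kappa_+-1)\Lambda(\Lambda+1)\}\le(1+q)/2.
\]
By Lemma \ref{chi}, $\P(\chi_{l_j}>w_j\lambda_r/\kappa_+)\le q_+r/m$ for all $j,r$. We will show that
\begin{equation}\label{core}
\E\big[\FDP\,\one\{\hat\kappa\le\kappa_+\}\big]\le q_+\frac{m_0}m+C\bigg\{\Big(\frac{\Lambda^2}n\Big)^{1/6}+\Big(\frac{l\log(en)}n\Big)^{1/2}\bigg\}.
\end{equation}
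The choice $\kappa_+=1$ gives (i). We may assume that the claimed remainder is small, so that $n$ is large. Let $R_0\le m$ be a positive integer with $lR_0\le n/4$.

\emph{Step 1: more than $R_0$ discoveries.} The null $p$-values $1-F_{\chi_{l_i}}(\|Z_i\|)$, $i\in H_0$, are independent and uniform. Let $V_0(t)$ count those not exceeding $t$, and put
\[
Y_{r_0}:=\sup_{r_0\le r\le m}\big(V_0(q_+r/m)/r-q_+m_0/m\big)_+.
\]
By Lemma \ref{prox}(a), if $\kappa\le\kappa_+$ and $R\ge r_0$, then $|S\cap H_0|/R\le q_+m_0/m+Y_{r_0}$. Note that $Y_{r_0}$ depends on $Z$ alone.

The process $V_0(t)/t$ is a reverse martingale. Apply Doob's inequality to its exponential, and then Bernstein's bound to the binomial variable $V_0(q_+r_0/m)$. This gives $\P(Y_{r_0}>x)\le e^{-x^2r_0/3}$ for $0<x\le1$.

Now use \eqref{exact} and \eqref{dom}, separately for $R\le R_1:=\lfloor n/(4l)\rfloor$ and for $R>R_1$:
\begin{align}
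\E\big[(\FDP-q_+m_0/m)_+\one\{|\hat S|>R_0,\ \hat\kappa\le\kappa_+\}\big]
&\le C\,\E\min\{Y_{R_0},1\}+x+C\sqrt n\,\P(Y_{R_1}>x)\notag\\
&\le CR_0^{-1/2}+C\sqrt{l\log n/n},\label{large}
\end{align}
where $x$ is a large multiple of $\sqrt{l\log n/n}$. If $R_0=m$, the left side is zero.

\emph{Step 2: at most $R_0$ discoveries.} Here $|U|\le n/4$, so $\Pi=0$ when $\rho=0$. We choose coordinates $\omega$ as follows.
\begin{itemize}
\item For \eqref{sgs}, let $\omega=(s,\zeta)$ range over $\Omega:=(0,\infty)\times\R$. Put $d\omega:=d\zeta\,ds/s$, $\kappa=1$, $\rho=a(a+\zeta)+T\cdot\eta$ and $\iota:=0$.
\item For \eqref{gs}, let $\omega=(s,\kappa)$ range over $\Omega:=\{a\ge\sqrt n/4,\ 1/3\le\kappa\le\kappa_+\}$. Put $d\omega:=\sqrt n\,d\kappa\,ds/s$, $\rho=\kappa a\sqrt n$ and $\iota:=1$.
\end{itemize}
In the second case, if $\omega\notin\Omega$, $\kappa\le\kappa_+$ and $\gamma(\Psi)>0$, then $\rho<n/2$. Hence $\Pi\le e^{-cn}$, and these points contribute at most $C\sqrt ne^{-cn}$ to \eqref{exact}. In both cases $\gamma(\Psi)\phi(\zeta)\Pi\,d\nu=W\,d\omega$, where
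\begin{equation}\label{W}
W:=2\gamma(\Psi)\phi(\zeta)\,\E_U\Big[\Big(N_U+\frac{\iota M_U}{n-|U|}\Big)\pi_{n-1-|U|}(\rho)\Big].
\end{equation}

For $i\in H_0$ let $W_i$ be the weight \eqref{W}, at the same $\omega$, in the problem with group $i$ deleted. Lemma \ref{prox}(b) provides an integer $R_i$ such that, for fixed $\omega$:
\begin{itemize}
\item $W_i$ and $R_i$ do not depend on $Z_i$;
\item if $i\notin S$, then $W=W_i$ and $R\le R_i$;
\item if $i\in S$, then $R=R_i$ and $\|Z_i\|>w_i\lambda_{R_i}/\kappa_+$.
\end{itemize}
Define
\begin{align*}
\mathcal E_1&:=\E\int_\Omega\one\{R\le R_0\}\max_{i\in S\cap H_0}(W-W_i)_+\,d\omega,\\
\mathcal E_2&:=\max_{i\in H_0}\E\int_\Omega\one\{i\in S,\ R\le R_0\}(W_i-W)_+\,d\omega.
\end{align*}
Replacing $W$ by $W_i$ and integrating over $Z_i$, we get
\begin{align}
\E\int_\Omega\frac{|S\cap H_0|}{R}\one\{1\le R\le R_0\}W\,d\omega
&\le\sum_{i\in H_0}\E\int_\Omega\frac{\one\{i\in S,\ R_i\le R_0\}}{R_i}W_i\,d\omega+\mathcal E_1\notag\\
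&\le\frac{q_+}m\sum_{i\in H_0}\E\int_\Omega\one\{R_i\le R_0\}W_i\,d\omega+\mathcal E_1\notag\\
&\le q_+\frac{m_0}m\,\P(|\hat S|\le R_0)+\mathcal E_1+\mathcal E_2.\label{small}
\end{align}
The last line replaces $W_i$ by $W$ again and uses \eqref{exact}.

\emph{Step 3: conclusion.} Add \eqref{large} and \eqref{small}, with $R_0=\min\{m,\lfloor(n/\Lambda^2)^{1/3}\rfloor\}$. This choice is allowed, since $l\le C\Lambda^2$ by Lemma \ref{chi}. Lemma \ref{sens1} bounds $\mathcal E_1+\mathcal E_2$ and gives \eqref{core}.

Part (ii) follows from (i) if $\Lambda\le n^{1/6}$. Otherwise take $R_0=\lfloor n^{1/4}\rfloor$ and use Lemma \ref{sens2} instead.
\end{proof}

We have not optimized the exponents or computed the constants. It is natural to hope that no remainder is needed at all, as in the orthogonal case. This is not so.

\begin{proposition}\label{counter}
Consider \eqref{sgs} with groups of size one, unit weights and $\lambda=\lambda^{max}$. For every $q\in(0,1)$ there are $n,m,\beta,\sigma$ with $\gFDR>qm_0/m$. For some $q$ one can even have $\gFDR>q$.
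\end{proposition}

The reason is that a false discovery slightly lowers the chance of detecting a weak signal, and so lowers the denominator of the FDP. The construction is in Appendix \ref{app:counter}.

\subsection{Control of gFDR when the noise level is known}

\begin{theorem}\label{known}
Consider a sequence of problems \eqref{gs} with $q$ fixed. Suprema are over all $\beta$ with at most $k$ relevant groups.
\begin{itemize}
\item[(i)] If \eqref{lam} holds and $(k+1)\Lambda^4/n\to0$, then $\sup_\beta(\gFDR-qm_0/m)\le o(1)$.
\item[(ii)] Suppose that all groups have a fixed size $l$, $w_j=1$ and $\lambda=\lambda^{max}$. Let $m\to\infty$, $n\ge\log^3m$ and $k\le m^{1-\alpha}$ for a fixed $\alpha>0$. If $\liminf k\log^2m/n>0$, then $\liminf\sup_\beta\gFDR>q$.
\end{itemize}
\end{theorem}

In the setting of (ii) we have $\Lambda^2\sim2\log m$. So gSLOPE controls gFDR asymptotically there if and only if $k\log^2m/n\to0$. We leave open the exact threshold for $k=m^{1-o(1)}$. The proof is in Appendix \ref{app:known}.

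\appendix
\section{Proof of Theorem \ref{law}}\label{app:law}

We use the area formula \cite{EG}. For a locally Lipschitz map $\Xi$ between manifolds of equal dimension and measurable $g\ge0$, it states that $\int g\,|\det\Xi'|=\int\sum_{x\in\Xi^{-1}(x')}g(x)\,dx'$.

Since $J$ is homogeneous, $b=\kappa^{-1}\prox_J(\kappa v)$ and $\prox_{J/\kappa}(v+\eps b)=(1+\eps)b$ for $\eps>-1$. Hence, almost everywhere,
\begin{equation}\label{der}
Db=b,\qquad\partial b/\partial\kappa=DT/\kappa.
\end{equation}

\subsection{Change of variables}
First let $s=1$. Parametrize $\Gamma_1$ by arc length $t$, and denote derivatives in $t$ by dots. For a unit vector $u\in\R^n$, let the columns of $Q=Q_u$ be an orthonormal basis of $u^\perp$, chosen smoothly on each of two hemispheres. Define a map $\Xi$ on quadruples $(v,t,u,K)$, with $K\in\R^{(n-1)\times p}$, by
\[
X=uT\T+QK,\qquad y=Xb+\rho u.
\]
The preimages of $(X,y)$ correspond bijectively to the pairs $(b,\kappa u)$ satisfying \eqref{kkt}. These primal-dual pairs form a nonempty convex set. By the area formula almost every fiber of $\Xi$ is countable, so it is a single point. This proves uniqueness, and shows that the law of $(v,t,u,K)$ is the Gaussian density of $(X,y)$ times the Jacobian of $\Xi$.

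Put $d\tilde v:=dv+T\,d\kappa/\kappa$, a change of determinant one. By \eqref{der}, $db=D\,d\tilde v$. Replace $dy$ by $dy-(dX)b$, which also has determinant one. Then $dK$ enters only $Q\T dX$, with identity coefficient. The remaining components are
\begin{align*}
(dX)\T u&=(\mathbf I-D)\,d\tilde v-T(\dot\kappa/\kappa)\,dt-K\T(Q\T du),\\
u\T(dy-(dX)b)&=T\T D\,d\tilde v+\dot\rho\,dt,\\
Q\T(dy-(dX)b)&=KD\,d\tilde v+\rho\,(Q\T du).
\end{align*}
For $\rho,\dot\rho>0$ their determinant is $\dot\rho\rho^{n-1}\det(\mathbf I-D+BD)$, where $B=G/\rho+\dot\kappa TT\T/(\kappa\dot\rho)$ and $G=K\T K$. Expanding in the eigenbasis of $D$ gives $\det(\mathbf I-D+BD)=\E_U\det B_U$, where $B_U$ is the compression of $B$ to $U$. So the Jacobian is
\[
\E_U\Big[\dot\rho\,\rho^{n-1-|U|}\det G_U+\frac{\dot\kappa}\kappa\,\rho^{n-|U|}\,T_U\T\adj(G_U)T_U\Big]\ge0.
\]
Terms with negative powers of $\rho$ vanish, because $G$ has rank at most $n-1$. The identity is thus polynomial in $\rho$ and $\dot\rho$, and holds on all of $\Gamma_1$.

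Since $y-X\beta=(\rho-T\cdot\eta)u-QK\eta$, the density of $(X,y)$ equals
\[
\phi(T)\,\sigma^{-1}\phi(\zeta+\sigma)\cdot\phi(K)\,\sigma^{-(n-1)}\phi(K\eta/\sigma).
\]
The factor involving $K$ is $(2\pi\Psi)^{-(n-1)/2}$ times the density of $n-1$ independent $\mathcal N(0,\Sigma)$ rows, where $\Sigma=\mathbf I-\eta\eta\T/\Psi$. We have $\det\Sigma_U=N_U/\Psi$ and $T_U\T\adj(\Sigma_U)T_U=M_U/\Psi$. The Cauchy--Binet formula therefore gives
\[
\E\det G_U=\frac{(n-1)!}{(n-1-|U|)!}\frac{N_U}\Psi,\qquad\E\,T_U\T\adj(G_U)T_U=\frac{(n-1)!}{(n-|U|)!}\frac{M_U}\Psi.
\]

Next, $\phi(T)\phi(\zeta+\sigma)=\phi(Z)\phi(\zeta)e^{\Psi/2-\rho}$. Integration over $u$ gives the area $|\mathbb S^{n-1}|$, and by the duplication formula
\[
|\mathbb S^{n-1}|(2\pi)^{-(n-1)/2}(n-1)!=2^{(n+1)/2}\Gamma\big(\tfrac{n+1}2\big).
\]
This is the normalizing constant of the density $f$ of $\chi^2_{n+1}$. Collecting terms, the law of $(Z,t)$ under model \eqref{model} is
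\begin{equation}\label{fixed}
\phi(Z)\,dZ\ \frac{\phi(\zeta)}{a\,\Psi f(\Psi)}\ \E_U\Big(N_U\pi_{n-1-|U|}(\rho)\,d\rho+M_U\pi_{n-|U|}(\rho)\,\frac{d\kappa}\kappa\Big).
\end{equation}

Replacing $(\beta,\sigma,z)$ by $(s\beta,s\sigma,sz)$ leaves $\hat S$ and $\hat\kappa$ unchanged and multiplies $\Psi$ by $s^2$. Formula \eqref{fixed} then holds with $\Gamma_s$ in place of $\Gamma_1$. Integrate $F\cdot2\Psi f(\Psi)\gamma(\Psi)$ against it, and then against $ds/s$. For every $x>0$,
\[
\int_0^\infty2s^2x\,f(s^2x)\gamma(s^2x)\,\frac{ds}s=\E\gamma(\chi^2_{n+1})=1,
\]
so we obtain \eqref{exact}.

\subsection{Proof of inequality \eqref{push}}
Fix $Z$, and parametrize $\Gamma_s$ by multiplying the first coordinate of $\Gamma_1$ by $s$. By Fubini's theorem, for almost every $Z$ the following derivatives exist almost everywhere. By \eqref{der}, $s\partial_s\eta=s\partial_sT=(\mathbf I-D)\eta$ and $\partial_t\eta=\partial_tT=-DT\dot\kappa/\kappa$. Hence
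\begin{align*}
s\partial_s\Psi&=2N,&\partial_t\Psi&=-2(T\cdot D\eta)\dot\kappa/\kappa,\\
s\partial_s\zeta&=(T\cdot D\eta-N)/a,&\partial_t\zeta&=\big(\dot\rho+(T\cdot D\eta+T\cdot DT)\dot\kappa/\kappa\big)/a.
\end{align*}
The determinant is $(2/a)(N\dot\rho+M\dot\kappa/\kappa)$, which is the density of $\nu$. It remains to show that $(s,t)\mapsto(\Psi,\zeta)$ is injective outside a $\nu$-null set.

Given $(\Psi,\zeta)$, consider the strictly convex function
\[
H(x):=\zeta\sigma+Z\cdot(\beta-x)+\sqrt\Psi\,\big(\sigma^2+\|\beta-x\|^2\big)^{1/2}.
\]
At any preimage, the point $x=b/s$ satisfies $H(x)=\rho/s$, $\nabla H(x)=-T$ and $\kappa T\in\partial J(x)$. If two preimages had $x\ne x'$, then
\[
J(x')-J(x)\ge\kappa T\cdot(x'-x)>\kappa\,\big(H(x)-H(x')\big).
\]
Adding the symmetric inequality gives $(\kappa-\kappa')(\rho/s-\rho'/s')<0$, contrary to the monotonicity of $\Gamma_1$.

So $x$ is determined, and with it $s$, $b$, $T$ and $\rho$. Finally, $\kappa$ is determined by $\Gamma_s$ if $\rho>0$, and by $\kappa T\cdot b=J(b)$ if $b\ne0$. The set where $\rho=0$ and $b=0$ is $\nu$-null, because $D=0$ almost everywhere on it. \qed

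\section{Properties of the proximal operator and of $\chi$ distributions}

\begin{lemma}\label{prox}
In the notation of Section \ref{sec:law} the following hold.
\begin{itemize}
\item[(a)] $\|v_j\|=\|b_j\|+\|T_j\|$ and $\|T_j\|\le\Lambda/\kappa$. If $j\in S$, then $\|T_j\|\ge w_j\lambda_R/\kappa$. If $j\notin S$, then $\|v_j\|\le w_j\lambda_{R+1}/\kappa$.
\item[(b)] For each $i$ there are $R_i$ and $\tau_i\ge w_i\lambda_{R_i}/\kappa$, not depending on $v_i$, such that $i\in S$ if and only if $\|v_i\|>\tau_i$. In that case $R=R_i$. Otherwise $b$ equals its value at $v_i=0$, whose support is contained in the support obtained for $\|v_i\|>\tau_i$.
\item[(c)] Almost everywhere, $D$ vanishes outside the groups in $S$. For $j\in S$ it has the eigenvalue $\|b_j\|/\|v_j\|$ on the $l_j-1$ directions of group $j$ orthogonal to $v_j$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the following facts from \cite[Appendices B and C]{gS}. The vector $b_j$ is a nonnegative multiple of $v_j$, and its length depends only on the group norms of $v$. With $x_j:=\kappa\|v_j\|/w_j$, the set $S$ indexes the $R$ largest $x_j$. Also $\sum_{r=j}^R(x_{(r)}-\lambda_r)>0$ for $j\le R$, and $\sum_{r=R+1}^j(x_{(r)}-\lambda_r)\le0$ for $j>R$.

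These facts give (c). Together with $\kappa T\in\partial J(b)$ they give (a), because increasing $\|b_j\|$ raises $J$ at rate at most $w_j\lambda_1$, while decreasing a nonzero $\|b_j\|$ lowers $J$ at rate at least $w_j\lambda_R$.

They also show that $S$ is the smallest maximizer of the supermodular function
\[
h(A):=\sum_{j\in A}x_j-\sum_{r\le|A|}\lambda_r.
\]
Let $S^+$ and $S^-$ be the smallest maximizers among the sets that do and do not contain $i$. Neither depends on $x_i$. Supermodularity gives $h(S^+\cap S^-)\ge h(S^-)$, so $S^-\subset S^+$. We have $S=S^+$ if $h(S^+)>h(S^-)$, which is a threshold condition on $x_i$, and $S=S^-$ otherwise. Put $R_i:=|S^+|$; the bound on $\tau_i$ follows from (a). If $b_i=0$, then $b$ solves the problem restricted by $b_i=0$, which does not involve $v_i$.
\end{proof}

\begin{lemma}\label{chi}
Suppose $\P(\chi_d>x)\le t\le(1+q)/2$. Then $x\ge c\sqrt d$ and $\E(\chi_d-x)_+^2\le Ct$. Moreover, for all $x>0$ and $\kappa\ge1$,
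\[
\kappa^{-d}e^{x^2(1-\kappa^{-2})/2}\le\frac{\P(\chi_d>x/\kappa)}{\P(\chi_d>x)}\le e^{(\kappa-1)x(x+1)}.
\]
\end{lemma}

\begin{proof}
Chernoff's bound gives $\P(\chi_d\le c\sqrt d)\le c\sqrt e$. Gaussian isoperimetry gives $\P(\chi_d>x+x')\le te^{-cx'}$ for $x'\ge0$. These imply the first two claims. The lower bound on the ratio follows by comparing the densities of $\kappa\chi_d$ and $\chi_d$. For the upper bound, the hazard rate of $\chi_d$ at $x$ is at most that of $\chi_1$, which is at most $x+1$.
\end{proof}

\section{Sensitivity of the weight to one irrelevant group}

We keep the notation of the proof of Theorem \ref{main}. Two bounds will be used repeatedly:
\begin{equation}\label{two}
\int_\Omega g(\Psi,\zeta)\,2N\,d\omega\le\iint g(x,x')\,dx\,dx',\qquad\int_\Omega\one\{R\le R_0\}W\,d\omega\le C.
\end{equation}
The first follows from \eqref{push} for \eqref{gs}, and directly from $s\partial_s\Psi=2N$ for \eqref{sgs}. The second is \eqref{dom}. It also holds in the problem with group $i$ deleted. Hence any event concerning $Z$ contributes to $\mathcal E_1+\mathcal E_2$ at most $C$ times its probability.

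\begin{lemma}\label{sens1}
If $\Lambda^2/n$ is small and $R_0=\min\{m,\lfloor(n/\Lambda^2)^{1/3}\rfloor\}$, then $\mathcal E_1+\mathcal E_2\le C(\Lambda^2/n)^{1/6}$.
\end{lemma}

\begin{proof}
Define the following functions of $Z$:
\begin{gather*}
\vartheta:=\max_{i\in H_0}\big(\|Z_i\|-w_i\lambda_{R_0}/\kappa_+\big)_+,\qquad\Lambda_*:=\Lambda+\max_j\|Z_j\|,\\
\eps:=\frac{\vartheta\sqrt{R_0}\,\Lambda_*+R_0}{\sqrt n}+\frac{R_0\Lambda_*^2}n.
\end{gather*}
Bounding maxima by sums in Lemma \ref{chi} gives $\E\vartheta^2\le CR_0$ and $\E\Lambda_*^2\le C\Lambda^2$. So $\E\eps\le CR_0\Lambda/\sqrt n\le C(\Lambda^2/n)^{1/6}$. By Markov's inequality we may restrict attention to the event that $\eps$ is below a small constant.

Let $\omega\in\Omega$, $R\le R_0$ and $i\in S\cap H_0$. Primes denote values with group $i$ deleted, so that $W'=W_i$. Let $v^\circ$ be $v$ with $v_i$ shrunk to length $\tau_i$. Then $\|v-v^\circ\|\le\vartheta$ and $\prox_{J/\kappa}(v^\circ)=b'$. Put $T^\circ:=v^\circ-b'$. Since $\eta'_i=0$, we have $T^\circ\cdot\eta'=T'\cdot\eta'$.

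Both $b$ and $T$ are nonexpansive functions of $v$. Hence $\eta-\eta'$ and $T-T^\circ$ have norm at most $\vartheta$, and they are supported on $S$. By Lemma \ref{prox}(a), the restrictions of $T,T^\circ,\eta,\eta'$ to $S$ have norm at most $C\sqrt{R_0}\,\Lambda_*$. Therefore
\begin{equation}\label{shift}
|\Psi-\Psi'|+|T\cdot\eta-T'\cdot\eta'|\le C\vartheta\sqrt{R_0}\,\Lambda_*\le C\eps\sqrt n.
\end{equation}
In both coordinate systems this gives $|\rho-\rho'|\le C\eps\sqrt n$ and $|\zeta-\zeta'|\le C\eps$.

Next, match the eigenvalues of $D$ and $D'$ as in Lemma \ref{prox}(c). This leaves at most $R_0$ further pairs. For $j\in S$ we have $\|v_j\|\ge c\sqrt{l_j}$. So $U$ and $U'$ can be coupled with
\[
\E\big||U|-|U'|\big|\le R_0+C\sum_{j\in S}\sqrt{l_j}\,\|b_j-b_j'\|\le R_0+C\vartheta\sqrt{lR_0}\le C\eps\sqrt n.
\]
By \eqref{pois}, $\E_U\pi_{n-1-|U|}(\rho)$ is at most $C/\sqrt n$, and differs from its primed version by at most $C\eps/\sqrt n$.

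If $|\Psi-n|>2\sqrt n$, then $W=W'=0$. Otherwise $N_U=n+O(\eps n)$ and $M_U\le\Psi\|T_U\|^2=O(\eps n^2)$, and likewise with primes. In particular $N\ge n/2$. Also $|\gamma(\Psi)-\gamma(\Psi')|\le C\eps$. Substituting in \eqref{W} gives
\[
|W-W'|\le C\eps\,n^{-1/2}N\,e^{-\zeta^2/4}\,\one\{|\Psi-n|\le2\sqrt n\}.
\]
The right side does not depend on $i$, and by \eqref{two} its integral is at most $C\eps$.
\end{proof}

\begin{lemma}\label{sens2}
Consider \eqref{sgs} with unit weights, $\lambda=\lambda^{max}$, $\Lambda>n^{1/6}$ and $n$ large. If $R_0=\lfloor n^{1/4}\rfloor$, then $\mathcal E_1+\mathcal E_2\le Cn^{-1/6}\log^2n$. Here constants may depend on $l$.
\end{lemma}

\begin{proof}
Now $\lambda_r=F_{\chi_l}^{-1}(1-qr/m)$ and $m\ge e^{cn^{1/3}}$. Put $\delta:=4\log n/\Lambda$ and $\mu_j:=s\|\beta_j\|$. The hazard rate of $\chi_l$ at $x$ is at least $x-l/x$. It follows that $\lambda_{R_0}\ge\Lambda-\delta$. It also follows that, with probability $1-O(1/n)$, all $\|Z_j\|\le\Lambda+\delta$, and $\|Z_j\|\le\log n$ for the $R_0+1$ groups with the largest $\|\beta_j\|$. We work on this event, at points with $R\le R_0$.

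Call $j$ \emph{marginal} if $j\in S$ and $\|v_j\|\le\Lambda+2\delta$. Let $\Delta$ be the sum of $\mu_j^2$ over marginal $j$. A marginal group satisfies
\begin{equation}\label{mu}
\mu_j\le\Lambda+2\delta+\log n.
\end{equation}
Indeed, this is clear for the $R_0+1$ largest groups. If it failed for another group, then all those $R_0+1$ groups would be selected.

A marginal $\|v_j\|$ is within $3\delta$ of $\tau_j$. The argument for \eqref{shift} then shows that setting $v_j=0$ changes $\Psi$ by at most $C\sqrt{R_0}\log n$. For $j\in H_0$ the same holds for $\rho$.

Let $i\in S\cap H_0$. Then $i$ is marginal and $\|b_i\|\le2\delta$. For unit weights, the sorted $\|b_j\|$ are the positive part of the nonincreasing least squares fit to the sorted $\|v_j\|$ minus $\lambda$ \cite{SLOPE}. Hence $\{j:\|b_j\|>x\}$ is the support obtained with the sequence $\lambda+x$. By Lemma \ref{prox}(b), for $x\ge\|b_i\|$ this set does not change when $v_i$ is set to zero.

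So the rows of $D$ and $D'$ agree on the groups with $\|b_j\|>\|b_i\|$. All other selected groups are marginal. Thus $D-D'$ is symmetric, has norm at most one, and is supported on marginal groups. By \eqref{der}, $N=a^2+s\beta\cdot(\mathbf I-D)s\beta$, so $|N-N'|\le\Delta$.

By \eqref{pois}, $W=2\gamma(\Psi)\phi(\zeta)N\{\pi_{n-1}(\rho)+O(R_0/n)\}$, and likewise for $W'$. Consequently
\[
|W-W'|\le Cn^{-1/2}\phi(\zeta)\big(n^{-1/4}N+\Delta\big)\one\{|\Psi-n|\le2\sqrt n\}.
\]
By \eqref{two}, the term with $N$ contributes $O(n^{-1/4})$.

For the term with $\Delta$, fix $s$ and a group $j$ satisfying \eqref{mu}. Let $\Psi^{(j)}$ be the value of $\Psi$ at $v_j=0$. The event $A_j:=\{R_j\le R_0,\ |\Psi^{(j)}-n|\le3\sqrt n\}$ is independent of $v_j$. Group $j$ contributes only on $A_j\cap\{\lambda_{R_0}<\|v_j\|\le\Lambda+2\delta\}$.

For $x\ge x'$, the density $f_j$ of $\|v_j\|$ satisfies
\[
f_j(x)\le f_j(x')\,(x/x')^{l-1}e^{(x-x')(\mu_j-x')}.
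\]
Averaging over $x'\in[\lambda_{R_0}-1/\log n,\lambda_{R_0}]$ gives
\[
\P\big(\lambda_{R_0}<\|v_j\|\le\Lambda+2\delta\big)\le C\delta\log n\ \P\big(\|v_j\|\le\lambda_{R_0}\big).
\]
On $A_j\cap\{\|v_j\|\le\lambda_{R_0}\}$ we have $j\notin S$ and $\Psi=\Psi^{(j)}$. Since $\sum_{j\notin S}\mu_j^2\le N$, the term with $\Delta$ contributes at most
\[
Cn^{-1/2}\,\delta\log n\ \E\int N\,\one\{|\Psi-n|\le3\sqrt n\}\frac{ds}s\le C\delta\log n.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{known}}\label{app:known}

\emph{Part (i).} In view of \eqref{core}, it suffices to show that $(\hat\kappa-1)_+\Lambda^2\to0$ in probability, uniformly in $\beta$. We can then choose $\kappa_+$ so that $q_+\to q$ and $\P(\hat\kappa>\kappa_+)\to0$.

Let $X_*$ consist of the $p_*\le kl=o(n)$ columns of the relevant groups. Let $\xi$ be the restriction to these groups of an element of $\partial J(\beta)$, and put $d:=X_*(X_*\T X_*)^{-1}\xi$. Then $\|d\|^2$ is distributed as $\|\xi\|^2/\chi^2_{n-p_*+1}$, so it is at most $2k\Lambda^2/n$ with probability tending to one.

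Given $d$, the vectors $X_j\T d$, $j\in H_0$, are independent $\mathcal N(0,\|d\|^2\mathbf I)$. Their largest norm is $O_P(\sqrt{k\Lambda^4/n})$, while $w_j\lambda_m\ge c$. So $X\T d\in\partial J(\beta)$ with probability tending to one.

Put $r:=y-X\hat b$ and $d':=\sigma\sqrt n\,d$. Since $X(\hat b-\beta)=z-r$, monotonicity of $\partial J$ gives $(r-d')\cdot(z-r)\ge0$. Thus $r$ lies in the ball with diameter $[z,d']$, and $\|r\|^2\le\|z\|^2+\|d'\|^2$. Therefore, with probability tending to one,
\begin{equation}\label{kap}
\hat\kappa^2\le\|z\|^2/(n\sigma^2)+2k\Lambda^2/n.
\end{equation}
Since $\|z\|^2/(n\sigma^2)=1+O_P(n^{-1/2})$, the claim follows.

\emph{Part (ii).} Decreasing $k$ if necessary, we may assume that $k\log^2m/n$ tends to a small constant $c_0>0$. Then $k\ge cn^{1/3}$. For small $c_0$ the proof of \eqref{kap} still applies, because the largest $\|X_j\T d\|$ is at most $2\Lambda\|d\|$ with probability tending to one. So $\P(\hat\kappa>2)\to0$.

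Take $k$ relevant groups with $\|\beta_j\|\ge\sigma m$. Put $L:=\log(m/k)$, $c_1:=\alpha^2c_0$ and $\kappa_0^2:=1+c_1/L$. Fix $q'$ with $q<q'<\min\{1,qe^{c_1}\}$. We show that $\P(\FDP\le q',\ \hat\kappa\le2)\to0$, which suffices.

Apply \eqref{exact} to this event. On it $R\le k/(1-q')$. By \eqref{dom} we may discard sets of $Z$ of probability $o(n^{-1/2})$, and points where $\Pi=o(n^{-1/2})$. Write $Z_*$ and $T_*$ for restrictions to the relevant groups. By Poisson, $\chi^2$ and binomial tail bounds, we may therefore assume the following.
\begin{itemize}
\item $\rho\ge n-lR-\sqrt n\log n=n(1-o(1/L))$ and $\Psi\le n+\sqrt n=n(1+o(1/L))$.
\item $\|Z_*\|^2\le2kl$.
\item For all $k\le r\le k/(1-q')$, at least $(qe^{c_1}-o(1))r$ irrelevant groups have $\|Z_i\|>\lambda_{r+1}/\kappa_0$.
\end{itemize}
The last item uses the lower bound on the ratio in Lemma \ref{chi}, with $\lambda_{r+1}^2\sim2L$.

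From $\rho=\kappa a\sqrt n$ we get $a\ge\sqrt n/4$ and $\kappa\ge1/2$. So all relevant groups are selected. By Lemma \ref{prox}(a),
\[
\kappa\|\eta\|\ge\kappa\|T_*\|-\kappa\|Z_*\|\ge(1-o(1))\sqrt{2kL}.
\]
Since $\rho^2=\kappa^2n(\Psi-\|\eta\|^2)$, it follows that
\[
\kappa^2\ge1+(2-o(1))kL/n-o(1/L)\ge\kappa_0^2.
\]
By Lemma \ref{prox}(a) again, at least $(qe^{c_1}-o(1))R$ irrelevant groups are selected. This contradicts $|S\cap H_0|\le q'R$. \qed

\section{Proof of Proposition \ref{counter}}\label{app:counter}

In this appendix $k$ denotes a large number of strong variables. Take either $q$ fixed and $m=k+2$, or $q=k^{-8}$ and $m=k^4$. Put $t:=q/m$, $A:=\lambda_{k+1}$ and $B:=\lambda_{k+2}$. In both cases $c\le B\le A\le C\sqrt{\log k}$ and $A-B\le C/k$. Let $\xi:=(\lambda_1,\dots,\lambda_k)$, $n':=\lceil\|\xi\|^2+k^{2/3}\rceil$ and $n:=k+n'$.

The strong variables, with columns $X_*$, have coefficients $\theta k,\theta(k-1),\dots,\theta$, where $\theta$ is chosen large at the end. Two further variables are labeled $1$ and $2$, with $\beta_1=0$ and $\beta_2=Bk^{-1/3}$. All others are irrelevant, and $\sigma^2=1-\beta_2^2$. We first use only these $k+2$ variables, and show that
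\begin{equation}\label{goal}
\E\big[\one\{1\in\hat S\}/|\hat S|\big]\ge t(1+k^{-7/4}).
\end{equation}

Put $e:=z+\beta_2X_2\sim\mathcal N(0,\mathbf I)$, $d:=X_*(X_*\T X_*)^{-1}\xi$ and $r:=(1-\|d\|^2)^{1/2}$. Let tildes denote projections orthogonal to the columns of $X_*$. Recall that $\|d\|^2\sim\|\xi\|^2/\chi^2_{n'+1}$. Outside an event of probability $O(\exp(-k^{0.1}))$ the following hold:
\begin{itemize}
\item $r\sqrt{n'}=k^{1/3}(1+O(k^{-1/15}))$;
\item $|e\cdot d|$, $|X_1\cdot d|$ and $|X_2\cdot d|$ are at most $k^{0.1}$;
\item the Gram matrix of $\tilde z/\sigma,\tilde X_1,\tilde X_2$ is $n'(\mathbf I+O(k^{-1/15}))$.
\end{itemize}
The exceptional probability is negligible compared with $tk^{-2}$, and we suppress it below.

Replace $J(b)$ by $\xi\cdot b_*+J_{(A,B)}(b_1,b_2)$ and minimize over the strong coefficients $b_*$. Up to a constant, this leaves the coercive function
\[
r\,\|\tilde e-\tilde X_1b_1-\tilde X_2b_2\|+d\cdot(e-X_1b_1-X_2b_2)+J_{(A,B)}(b_1,b_2).
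\]
The minimizer $(b_1,b_2)$ and the error $\beta_*-b_*$ do not depend on $\theta$. For large $\theta$ the two penalties agree near the minimizer, so it solves the original problem. It therefore suffices to prove \eqref{goal}, with room to spare, for this reduced problem.

Let $u_0,u_1,u_2$ be the normalized residuals under the restrictions $b_1=b_2=0$, $b_2=0$ and $b_1=0$, respectively. They lie in the ball $\{u:\|u\|\le1,\ X_*\T u=\xi\}$, which has center $d$ and radius $r$, and $u_0=d+r\tilde e/\|\tilde e\|$. For $j=0,1$ put $h_j:=e\cdot u_j$. These are the optimal values of the restricted reduced problems. Hence $0\le h_1\le h_0$ and $\beta_2h_0=B+o(1)$.

Given $(e,X_1,X_*)$, the variable $X_2\cdot u_j$ is $\mathcal N(\beta_2h_j,\sigma^2)$ for $j=0,1$. Let $\psi(x):=\P(|\mathcal N(x,\sigma^2)|\le B)$. This function decreases on $[0,\infty)$, with $\psi'\le-c$ near $B$.

The score $X_1\cdot u_2$ is standard normal and independent of $(e,X_2,X_*)$. Variable $1$ is selected if its absolute value exceeds $A$. If $|X_2\cdot u_0|>A$, it is enough that it exceeds $B$. So
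\begin{equation}\label{c1}
\P(1\in\hat S)\ge t(k+2)-t\,\P(|X_2\cdot u_0|\le A)\ge t(k+2)-t\big(\E\psi(\beta_2h_0)+C/k\big).
\end{equation}

Next, if $|X_1\cdot u_0|>A$ and $|X_2\cdot u_1|\le B$, then $1\in\hat S$ and $2\notin\hat S$. The score $X_1\cdot u_0$ is standard normal and independent of $h_0$. With probability at least $ctk$ its absolute value exceeds $A+1/(1+A)$. Since $|X_1\cdot u_1|\le A$, on that event
\[
h_0-h_1\ge\frac{\|\tilde e\|}{2r}\|u_0-u_1\|^2\ge\frac{\|\tilde e\|}{2r\|\tilde X_1\|^2(1+A)^2}\ge\frac{ck^{-1/3}}{\log k}.
\]
Therefore
\begin{equation}\label{c2}
\P(1\in\hat S,\ 2\notin\hat S)\ge t(k+1)\big(\E\psi(\beta_2h_0)+ck^{-2/3}/\log k\big).
\end{equation}

The left side of \eqref{goal} is at least
\[
\frac{\P(1\in\hat S)}{k+2}+\frac{\P(1\in\hat S,\ 2\notin\hat S)}{(k+1)(k+2)}.
\]
The terms with $\psi$ in \eqref{c1} and \eqref{c2} cancel. What remains is at least $t(1+ck^{-5/3}/\log k)$, which proves \eqref{goal}.

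If $m=k+2$, then $m_0=1$ and \eqref{goal} is the first claim. If $m=k^4$ and $q=k^{-8}$, let $u$ be the normalized residual of the problem with $k+2$ variables. The remaining columns are independent of $u$. With conditional probability at least $1-mq$ they all satisfy $|X_j\cdot u|\le\lambda_m$, and then they do not change the solution. By symmetry among the irrelevant variables, for large $k$,
\[
\gFDR\ge q\,\frac{m_0}m\,(1-k^{-4})(1+k^{-7/4})>q,
\]
since $m_0/m=1-O(k^{-3})$. \qed

\end{document}
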